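# Tensor products and stable equivalences of Morita type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable equivalences of Morita type are known not to pass to tensor products or trivial extensions. We prove that for suitably graded self-injective algebras they do pass to the graded stable categories of tensor products, and of trivial extensions in the symmetric case. We also construct stable equivalences of Morita type between tensor products that are not derived equivalent.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of any characteristic, $\otimes$ means $\otimes_k$, and $(-)^*$ is the $k$-dual. Algebras and left modules are finite dimensional unless we say otherwise. We write $\underline{\mathrm{mod}}\,A$ for the stable module category of $A$, and $\underline{\mathrm{gr}}\,A$ for the stable category of graded modules if $A$ is $\mathbb Z$-graded.

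**Definition 1.1** ([Br]). A *stable equivalence of Morita type* between $A$ and $B$ is a pair of bimodules ${}_AM_B$, ${}_BN_A$, projective on either side, such that $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ for some projective bimodules $P$ and $Q$. It is *graded* if $A$, $B$ and $M$ are graded.

A derived equivalence between self-injective algebras yields such a pair [Ri2]. Derived equivalences also have two permanence properties, the second concerning the trivial extension $T(A)=A\ltimes A^*$.

**Theorem 1.2** ([Ri1], [Ri2]). *If $A$ is derived equivalent to $B$, and $C$ to $D$, then $A\otimes C$ is derived equivalent to $B\otimes D$, and $T(A)$ to $T(B)$.*

**Question 1.3** ([Ri3], [KLZ]). Does either statement hold for stable equivalences of Morita type between indecomposable non-simple algebras?

The question was motivated by the Auslander–Reiten conjecture that stably equivalent algebras have equally many non-projective simple modules. Liu, Zhou and Zimmermann [LZZ] gave counterexamples to both parts. Bouc and Zimmermann [BZ] then did so for tensor products of symmetric algebras. See [Pa] for a recent account of what these equivalences do preserve.

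We show that the answer becomes positive when gradings are taken into account.

**Definition 1.4.** A graded algebra $A=A_0\oplus\dots\oplus A_a$, with $a\ge1$, has *socle degree $a$* if it is self-injective, $A_0$ has finite global dimension, and $\operatorname{soc}A\subseteq A_a$.

Let $A^{(n)}$ be the $n$-fold covering algebra of $A$, whose modules are the $\mathbb Z/n$-graded $A$-modules. For $k[x]/(x^n)$ with $\deg x=1$, this is the self-injective Nakayama algebra $N_n$ with $n$ simple modules and Loewy length $n$.

**Theorem 1.5.** *Let $A,B,C,D$ have socle degree $a$. Suppose there are graded stable equivalences of Morita type between $A$ and $B$, and between $C$ and $D$.*

1. *Grade tensor products by $\deg(x\otimes y)=\deg x-\deg y$. Then $\underline{\mathrm{gr}}(A\otimes C)$ and $\underline{\mathrm{gr}}(B\otimes D)$ are triangle equivalent.*
2. *If $A$ and $B$ are symmetric, then $\underline{\mathrm{gr}}\,T(A)$ and $\underline{\mathrm{gr}}\,T(B)$ are triangle equivalent. Here $A_i^*$ has degree $-i$.*
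3. *For $n=a+1$, the algebras $A^{(n)}\otimes N_n$ and $B^{(n)}\otimes N_n$ are stably equivalent of Morita type.*

In (1), two different socle degrees can be made equal by rescaling the gradings. Part (3) is about ungraded module categories, and it cannot be explained by Theorem 1.2:

**Theorem 1.6.** *For every $r\ge1$ there are indecomposable self-injective algebras $\Lambda_0,\dots,\Lambda_r$ such that the algebras $\Lambda_j\otimes N_5$ are all stably equivalent of Morita type, and no two of them are derived equivalent.*

We know of no earlier positive instance of Rickard's question in which the tensor products are not derived equivalent. The examples come from an extension theorem, which needs no grading.

**Theorem 1.7.** *Let $e$ be an idempotent of an algebra $R$ with $\operatorname{add}Re=\operatorname{add}(eR)^*$. Suppose that $eRe$ is stably equivalent of Morita type to a self-injective algebra $B$, and that neither has a simple block. Then $R$ is a subalgebra of an algebra $R'$ such that:*

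1. *the bimodules ${}_RR'_{R'}$ and ${}_{R'}R'_R$ form a stable equivalence of Morita type;*
2. *$eR'e$ is Morita equivalent to $B$, and $R'/R'eR'\cong R/ReR$.*

*If $R$ is self-injective, so is $R'$.*

For Theorem 1.5 we glue the stable category of $A\otimes C$ from two quotients. One depends only on the stable category of $A$. The other appears to involve the derived category of $A$, but for the gradings above it can also be rebuilt from stable data.

The degree windows used for this are due to Orlov [Or] and, for self-injective algebras, Yamaura [Ya]. The comparison of the two quotients is modelled on the window equivalences for flops in [Se], [HL], [BFK].

Theorem 1.7 is a converse to the restriction of stable equivalences to self-injective corners in [DM], [HX]. Its closest predecessor is the construction of Liu and Xi [LX] for endomorphism algebras of generators. We do not settle the Auslander–Reiten conjecture; see Remarks 2.6 and 3.1.

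## 2. Tensor products

This section contains the proof of Theorem 1.5. We use dg categories as in [Ke], and write $\operatorname{per}\mathcal X$ for the dg category of perfect $\mathcal X$-modules.

Internal degrees are called *weights*, and $X(w)_i=X_{i+w}$. A dg category is *weighted* if its morphism complexes are direct sums of subcomplexes $\mathcal X^w(X,Y)$, compatibly with composition. A *weighted quasi-equivalence* is a weight-preserving dg functor that is a quasi-isomorphism on morphism complexes and reaches every object up to an isomorphism of weight zero.

Let $A$ be graded and self-injective. Let $\mathcal D_A$ consist of the right bounded complexes of graded projective modules with bounded cohomology, where
$$\mathcal D_A^w(X,Y)=\operatorname{Hom}^\bullet_{\mathrm{gr}}(X,Y(w)).$$
We identify modules with their resolutions. Let $\mathcal S_A$ be the dg quotient [Dr] of $\mathcal D_A$ by the bounded complexes. It has the same objects, and its weight zero part is a dg model of $\underline{\mathrm{gr}}\,A$. The fibre of $\mathcal D_A(X,Y)\to\mathcal S_A(X,Y)$ is
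$$\mathcal N_A(X,Y)=\mathbf R\!\operatorname{Hom}_A(X,A)\otimes_A^{\mathbf L}Y$$
(see [Bu]).

A graded stable equivalence ${}_AM_B$ gives compatible dg functors $\mathcal D_B\to\mathcal D_A$ and $\mathcal S_B\to\mathcal S_A$. The second is a weighted quasi-equivalence. Indeed, it is bijective on stable morphisms, and the counit $M\otimes_B\operatorname{Hom}_A(M,X)\to X$ is a stable isomorphism of weight zero.

**Lemma 2.1.** *Let $A$ have socle degree $a$. Let $\mathcal W_A\subset\mathcal D_A$ be the full subcategory of complexes whose cohomology lies in weights $0,\dots,a-1$.*

1. *$\mathcal W_A$ and the graded projective modules generate $D^b(\operatorname{gr}A)$ as a thick subcategory.*
2. *For $X,Y\in\mathcal W_A$, the complex $\mathcal D^w_A(X,Y)$ is acyclic if $w\ge a$, and maps quasi-isomorphically to $\mathcal S^w_A(X,Y)$ if $w\le0$.*
3. *The complex $\mathcal D_A^w(A_0,A_0)$ is acyclic if $w>0$, and maps quasi-isomorphically to $\mathcal S_A^w(A_0,A_0)$ if $w<a$.*
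4. *Every object of $\mathcal S_A$ is isomorphic in weight zero to an object of $\mathcal W_A$.*

*Proof.* Let $P$ run through the indecomposable projective modules generated in weight $i$. Each is injective with socle in weight $i+a$. So $P_i$ runs through the indecomposable projective $A_0$-modules, and $P_{i+a}$ through the indecomposable injective ones. Either family generates $D^b(\operatorname{mod}A_0)$. Thus, modulo projectives, the modules in any $a$ consecutive weights generate those in the two neighbouring weights. This gives (1).

Let $S,S'$ be simple modules in weights $i,i'$. The minimal resolution of $S$ is generated in weights $\ge i$, so the cohomology of $\mathcal D_A(S,S')$ lies in weights $\le i'-i$. The complex $\mathbf R\!\operatorname{Hom}_A(S,A)$ is a module concentrated in weight $a-i$. So the cohomology of $\mathcal N_A(S,S')$ lies in weights $\ge a-i+i'$. Dévissage gives (2) and (3).

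By (2), the weight zero part of $\mathcal W_A$ embeds fully faithfully in $\underline{\mathrm{gr}}\,A$. It is idempotent complete, so its image is thick. Now (4) follows from (1). ∎

Fix $A$ of socle degree $a$. We treat two cases together, each given by an algebra $C$ and a subgroup $L\subset\mathbb Z^2$.

- **(I)** $C$ is any algebra of socle degree $a$, and $L=\mathbb Z(1,1)$.
- **(II)** $C=k[x]/(x^n)$ with $n=a+1$ and $\deg x=1$, and $L=n\mathbb Z\times n\mathbb Z$.

Let $\operatorname{mod}^L(A\otimes C)$ be the category of $\mathbb Z^2/L$-graded modules. In case (I) these are the graded modules of Theorem 1.5(1). In case (II) they are the modules over $A^{(n)}\otimes N_n$. Put
$$E=\mathcal D_C(C_0,C_0),\qquad \widehat E=\mathcal S_C(C_0,C_0).$$

**Lemma 2.2.** *In case (II), the morphism $E\to\widehat E$ may be replaced by a quasi-isomorphic one in which $\widehat E=E[u^{-1}]$, for a central cycle $u\in E$ of cohomological degree $2$ and weight $-n$.*

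*Proof.* Replace $C$ by the Koszul dg algebra $K=k[x]\otimes\bigwedge(\epsilon)$, with $d\epsilon=x^n$. A semifree resolution $F$ of $k$ is obtained from $K$ by adjoining an exterior variable $\theta$ and a divided power variable $y$, with
$$d\theta=x,\qquad dy=\epsilon-x^{n-1}\theta.$$
Let $E\subset\operatorname{End}_K(F)$ be generated by $x$, $\theta$, $\partial=\partial/\partial\theta$ and $u=\partial/\partial y$. It is closed under the differential, because
$$[d,\theta]=x,\qquad [d,\partial]=-x^{n-1}u,\qquad [d,x]=[d,u]=0.$$
The element $u$ is central in $E$. Put $\xi=\partial+x^{n-2}u\theta$. Then $E$ has the $k[x,u]$-basis $1,\theta,\xi,\theta\xi$, with $d\xi=0$ and $d(\theta\xi)=x\xi$. Hence $H^*E=k[u]\oplus k[u]\xi$, and this maps isomorphically onto $\operatorname{Ext}^*_C(k,k)$.

The Tate cohomology of $k$ is $\operatorname{Ext}^*_C(k,k)[u^{-1}]$. So $E\to\widehat E$ factors up to homotopy through $E[u^{-1}]$, and the induced map is a quasi-isomorphism. ∎

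For a weighted dg category $\mathcal X$, let $\mathcal X\otimes_LE$ have objects $(X,j)$, with $X\in\mathcal X$ and $j\in\mathbb Z$. The morphisms from $(X,j)$ to $(X',j')$ are
$$\bigoplus_{(w,v)\in(j'-j,\;j'-j)+L}\mathcal X^w(X,X')\otimes E^v .$$
Define $\mathcal X\otimes_L\widehat E$ in the same way.

Sending $(X,j)$ to $X(j)\otimes C_0(j)$ identifies $\operatorname{per}(\mathcal D_A\otimes_LE)$ with the dg derived category $D^b(\operatorname{mod}^L(A\otimes C))$. Full faithfulness is the Künneth formula. The image generates because each simple module is a tensor product of simple modules, and $C_0$ generates $D^b(\operatorname{mod}C_0)$.

**Proposition 2.3.** *Let $\Pi_A$ be the homotopy pullback of*
$$\operatorname{per}(\mathcal D_A\otimes_L\widehat E)\longrightarrow\operatorname{per}(\mathcal S_A\otimes_L\widehat E)\longleftarrow\operatorname{per}(\mathcal S_A\otimes_LE).\tag{$*$}$$
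*The natural functor $D^b(\operatorname{mod}^L(A\otimes C))\to\Pi_A$ induces a fully faithful functor from the dg stable category of $\operatorname{mod}^L(A\otimes C)$.*

*Proof.* We may allow any object of $\mathcal D_C$ in place of $C_0(j)$, since this changes none of the perfect categories. For projective $P$ and $Q$, the module $P\otimes Q$ vanishes in all three terms of $(*)$. So the functor factors through the stable category.

Let $U=X\otimes Y$ and $U'=X'\otimes Y'$. The fibre of $\mathbf R\!\operatorname{Hom}(U,U')\to\Pi_A(U,U')$ is the total fibre of the square obtained by tensoring
$$\mathcal D_A(X,X')\to\mathcal S_A(X,X')\quad\text{with}\quad\mathcal D_C(Y,Y')\to\mathcal S_C(Y,Y')$$
and keeping the weights in $L$. It is therefore the part of $\mathcal N_A(X,X')\otimes\mathcal N_C(Y,Y')$ with weights in $L$.

As a dg module in the variable $U$, this fibre lies in the localizing subcategory generated by the modules represented by the $P\otimes Q$. The module $\Pi_A(-,U')$ is right orthogonal to those modules. So $\Pi_A(-,U')$ is the Bousfield localization of $\mathbf R\!\operatorname{Hom}(-,U')$ away from the projectives, which computes morphisms in the dg quotient [Dr]. The objects $X\otimes Y$ generate, and the claim follows. ∎

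**Proposition 2.4.** *Let $B$ have socle degree $a$, and let ${}_AM_B$ give a graded stable equivalence of Morita type. In both cases, the dg stable categories of $\operatorname{mod}^L(A\otimes C)$ and $\operatorname{mod}^L(B\otimes C)$ are quasi-equivalent.*

*Proof.* We first show that $D^b(\operatorname{mod}^L(A\otimes C))$ is generated by two families of objects:

- **(a)** $X(j)\otimes C_0(j)$, with $X\in\mathcal W_A$ and $j\in\mathbb Z$;
- **(b)** $X\otimes Q$, with $X$ any graded $A$-module and $Q$ a graded projective $C$-module.

Fix a graded simple $A$-module $S$. The complexes $Y$ for which $S\otimes Y$ is generated by (a) and (b) form a thick subcategory of $D^b(\operatorname{gr}C)$. It contains the projectives, and it contains $C_0(j)$ for $a$ consecutive values of $j$. By Lemma 2.1(1), applied to $C$ after a shift, it is everything.

The objects (b) vanish in the left-hand term of $(*)$. That term is therefore equivalent to $\operatorname{per}(\mathcal W_A\otimes_L\widehat E)$.

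Next let $\mathcal X*E$ be the Segre product. It has the objects of $\mathcal X$, and $(\mathcal X*E)^w=\mathcal X^w\otimes E^w$. Consider the commutative square
$$\begin{array}{ccc}
\mathcal W_A*E&\xrightarrow{\ \ \phi\ \ }&\mathcal S_A*E\\[2pt]
{\scriptstyle\psi}\big\downarrow&&\big\downarrow\\[2pt]
\mathcal W_A*\widehat E&\longrightarrow&\mathcal S_A*\widehat E .
\end{array}$$
Apply Lemma 2.1(2) to $A$ and Lemma 2.1(3) to $C$.

- If $w\le0$, then $\mathcal W_A^w\to\mathcal S_A^w$ is a quasi-isomorphism. If $w>0$, then $E^w$ is acyclic. With Lemma 2.1(4), this shows that $\phi$ is a weighted quasi-equivalence.
- If $w<a$, then $E^w\to\widehat E^w$ is a quasi-isomorphism. If $w\ge a$, then $\mathcal W_A^w$ is acyclic. So $\psi$ is a weighted quasi-equivalence.

For a weighted dg category $\mathcal Z$, let $\Xi\mathcal Z$ have objects $(X,j)$. The morphisms from $(X,j)$ to $(X',j')$ are
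$$\bigoplus_w\mathcal Z^w(X,X')\ \ \text{in case (I)},\qquad
\bigoplus_{w\equiv j'-j\bmod n}\mathcal Z^w(X,X')\otimes k[u^{\pm1}]\ \ \text{in case (II)}.$$
The construction $\Xi$ takes weighted quasi-equivalences to quasi-equivalences. Moreover
$$\mathcal X\otimes_L\widehat E=\Xi(\mathcal X*\widehat E),$$
naturally in $\mathcal X$. In case (I) this is the definition. In case (II) it holds because $u$ is central and $\widehat E^{\,w-mn}=\widehat E^{\,w}u^m$.

Applying $\Xi$ to the square shows that $\Pi_A$ is quasi-equivalent to the homotopy pullback $\Pi'_A$ of
$$\operatorname{per}\Xi(\mathcal S_A*E)\longrightarrow\operatorname{per}(\mathcal S_A\otimes_L\widehat E)\longleftarrow\operatorname{per}(\mathcal S_A\otimes_LE).$$
This diagram is a functor of $\mathcal S_A$ alone. Hence $M$ induces a quasi-equivalence $\Pi'_B\to\Pi'_A$.

It remains to compare the images of the two stable categories. Stable categories of finite dimensional graded modules are idempotent complete. So by Proposition 2.3, each image is the thick subcategory generated by the images of (a) and (b).

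By Lemma 2.1(4), the images of (a) in $\Pi_A'$ are, up to isomorphism, all the triples $((X,j),(X,j),\mathrm{id})$ with $X\in\mathcal S_A$. These correspond under $M$.

An object $X\otimes Q$ of type (b) has zero left-hand component, so its image is determined by its right-hand component. That component depends only on $Q$ and the class of $X$ in $\underline{\mathrm{gr}}\,A$. For a graded $B$-module $X$, the functor induced by $M$ takes the component of $X\otimes Q$ to that of $(M\otimes_BX)\otimes Q$. So the objects (b) correspond as well. ∎

The next result turns this equivalence into a bimodule.

**Proposition 2.5.** *Self-injective algebras $R$ and $R'$ with quasi-equivalent dg stable categories are stably equivalent of Morita type.*

*Proof.* Let $F:\underline{\mathrm{mod}}\,R\to\underline{\mathrm{mod}}\,R'$ be the induced equivalence, and put $\Lambda=R'\otimes R^{\mathrm{op}}$. The quasi-equivalence is represented by a dg bimodule, which we restrict to the dg bounded derived categories. By duality and the Künneth formula, it becomes a dg module over $D^b(\operatorname{mod}\Lambda)$.

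The homotopy category of all complexes of injective $\Lambda$-modules is compactly generated, with compact objects $D^b(\operatorname{mod}\Lambda)$ [Kr]. It is thus the derived category of such dg modules [Ke]. We obtain a complex $I$ of injective $\Lambda$-modules, possibly infinite dimensional, with natural isomorphisms
$$H^i\operatorname{Hom}_\Lambda(Y\otimes X^*,I)\cong\underline{\operatorname{Hom}}_{R'}(Y,FX[i]).$$

The right-hand side vanishes if $X$ or $Y$ is projective. Therefore $I$ is acyclic, and $K=Z^0I$ is injective over both $R'$ and $R^{\mathrm{op}}$. After removing a contractible summand of $I$, we may assume that $K$ has no nonzero injective $\Lambda$-summand.

For a simple $\Lambda$-module $U$ we then have $\operatorname{Hom}_\Lambda(U,K)=\underline{\operatorname{Hom}}_\Lambda(U,K)$. This space is finite dimensional by the displayed formula. So the socle of $K$, and hence $K$ itself, is finite dimensional.

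The functor $G(X)=\operatorname{Hom}_{R^{\mathrm{op}}}(X^*,K)$ is exact. Since $I$ is contractible over $R^{\mathrm{op}}$, the complex $\operatorname{Hom}_{R^{\mathrm{op}}}(X^*,I)$ is a complete injective resolution of $G(X)$. Adjunction and Yoneda's lemma now show that $G$ induces $F$.

By Rickard's theorem [Ri3], an exact functor inducing a stable equivalence between self-injective algebras gives a stable equivalence of Morita type. ∎

*Proof of Theorem 1.5.* Case (I) of Proposition 2.4 gives $\underline{\mathrm{gr}}(A\otimes C)\simeq\underline{\mathrm{gr}}(B\otimes C)$. Interchanging the factors and negating the grading gives $\underline{\mathrm{gr}}(B\otimes C)\simeq\underline{\mathrm{gr}}(B\otimes D)$. This proves (1).

For (2), restrict a symmetrizing form of $A$ to $A_a$ and extend it by zero on the other homogeneous components. The result is again a trace. It is nondegenerate because $\operatorname{soc}A\subseteq A_a$. Thus $T(A)\cong A\otimes k[x]/(x^2)$ as graded algebras, with $1\otimes x$ in degree $-a$, and likewise for $B$. Now apply (1).

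Part (3) follows from case (II) of Proposition 2.4 and Proposition 2.5. ∎

**Remark 2.6.** In [LZZ], tensoring with an algebra whose Cartan matrix degenerates is proposed as a way to count simple modules. Part (3) carries out this plan for graded algebras.

Suppose $A$ has $m$ simple modules and the Cartan matrix of $A^{(n)}$ has rank $\rho$. The stable Grothendieck groups of $A^{(n)}$ and $A^{(n)}\otimes N_n$ have ranks $mn-\rho$ and $mn^2-\rho$, so together they determine $m$. We claim no novelty for this numerical consequence, which also follows from the tilting object of [Ya].

## 3. Corner algebras

We now prove Theorem 1.7. Put $A=eRe$. It is self-injective, since $A^*=e(eR)^*$ lies in $\operatorname{add}A$.

Let ${}_AM_B$ give the stable equivalence, and put
$$M^\vee=\operatorname{Hom}_{B^{\mathrm{op}}}(M,B),\qquad \widetilde B=\operatorname{End}_{B^{\mathrm{op}}}(M)=M\otimes_BM^\vee.$$
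We use the following standard facts (see [Ri3], [DM]). The unit $A\to M\otimes_BM^\vee$ and the counit $M^\vee\otimes_AM\to B$ are stable isomorphisms of bimodules. As there are no simple blocks, the unit is a split injection and the counit a split surjection, each with projective complement.

It follows that $\widetilde B$ is Morita equivalent to $B$, and that
$$\widetilde B=A\oplus P,\qquad \widetilde B\otimes_A\widetilde B=\widetilde B\oplus Q.$$
Here $P$ is a projective $A$-bimodule, and the kernel $Q$ of multiplication is a projective $\widetilde B$-bimodule.

*Proof of Theorem 1.7.* Give the $R$-bimodule $J=Re\otimes_A\widetilde B\otimes_AeR$ the associative product
$$(r\otimes b\otimes s)(r'\otimes b'\otimes s')=r\otimes b(sr')b'\otimes s'.$$
Then $R\oplus J$ is an algebra containing $J$ as an ideal. The elements $rs-r\otimes1\otimes s$, for $r\in Re$ and $s\in eR$, span an $R$-sub-bimodule that $J$ annihilates on both sides. They therefore span an ideal. Let $R'$ be the quotient by it.

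The splitting $\widetilde B=A\oplus P$ gives a decomposition of $R$-bimodules
$$R'=R\oplus(Re\otimes_AP\otimes_AeR).\tag{3.1}$$
The second summand is projective, since it lies in $\operatorname{add}(Re\otimes eR)$. In particular $R'$ is projective over $R$ on either side. We also have
$$R'e=Re\otimes_A\widetilde B,\quad eR'=\widetilde B\otimes_AeR,\quad eR'e=\widetilde B,\quad R'/R'eR'=R/ReR.\tag{3.2}$$
This proves (2).

Let $\Omega$ be the kernel of multiplication $R'\otimes_RR'\to R'$. As an $R$-bimodule,
$$\Omega\cong R'\otimes_R(R'/R)\cong Re\otimes_A(\widetilde B\otimes_AP)\otimes_AeR .$$
So the natural map $Re\otimes_Ae\Omega e\otimes_AeR\to\Omega$ is bijective. By (3.2) we have $e\Omega e=Q$, and this map is an isomorphism of $R'$-bimodules
$$R'e\otimes_{\widetilde B}Q\otimes_{\widetilde B}eR'\cong\Omega .$$
Thus $\Omega$ lies in $\operatorname{add}(R'e\otimes eR')$ and is projective.

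We claim that $\Omega$ is also injective. Since $\widetilde B_A$ is projective, $(eR')^*$ lies in $\operatorname{add}(eR)^*=\operatorname{add}Re$ as an $R$-module. Hence the natural map
$$R'e\otimes_{\widetilde B}\widetilde B^*=Re\otimes_Ae(eR')^*\longrightarrow(eR')^*$$
is bijective. As $\widetilde B$ is self-injective, $\widetilde B^*$ is a projective generator, so $\operatorname{add}(eR')^*=\operatorname{add}R'e$. Therefore $R'e$ and $eR'$ are injective, and the claim follows.

We conclude that $R'\otimes_RR'\cong R'\oplus\Omega$. Together with (3.1), this proves (1).

Finally, suppose $R$ is self-injective. Then $(R')^*$ is projective over $R$. It is a summand of $R'\otimes_R(R')^*$, so it is projective over $R'$. ∎

If $R$, $B$ and $M$ are graded and $e$ has degree zero, the construction makes $R'$ a graded algebra with $R$ as a graded subalgebra.

**Remark 3.1.** By (2), replacing $R$ by $R'$ changes the number of simple modules by the same amount as replacing $eRe$ by $B$. So for stable equivalences of Morita type, the Auslander–Reiten conjecture for $R$ implies the conjecture for every such corner of $R$.

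## 4. Dihedral algebras

This section proves Theorem 1.6. We start with a way to tell the tensor products apart.

**Lemma 4.1.** *Let $A$ and $B$ be weakly symmetric of socle degree $a$, with nonsingular symmetric Cartan matrices, and put $n=a+1$. If $A^{(n)}\otimes N_n$ and $B^{(n)}\otimes N_n$ are derived equivalent, then the Cartan matrices of $A$ and $B$ are congruent over $\mathbb Z$.*

*Proof.* A derived equivalence induces an isometry between the Grothendieck groups of projective modules, and this isometry commutes with the Nakayama functor $\nu$.

Put $C=k[x]/(x^n)$. The indecomposable projective $A^{(n)}\otimes N_n$-modules are the $P(i)\otimes C(j)$, where $P$ is an indecomposable projective $A$-module and $i,j\in\mathbb Z/n$. The functor $\nu$ adds $a\equiv-1$ to both $i$ and $j$. So the $\nu$-fixed sublattice has the basis
$$v_{P,l}=\sum_{i\in\mathbb Z/n}[P(i)\otimes C(i+l)].$$
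All Cartan numbers of $N_n$ equal $1$, and hence
$$\langle v_{P,l},v_{P',l'}\rangle=n\dim\operatorname{Hom}_A(P,P').$$
Modulo its radical, the fixed sublattice is therefore the Cartan lattice of $A$ with its form multiplied by $n$. ∎

Let
$$H=k\langle\alpha,\beta\rangle/\bigl(\alpha^2,\ \beta^2,\ (\alpha\beta)^2-(\beta\alpha)^2\bigr),\qquad\deg\alpha=\deg\beta=1.$$
This is a local symmetric algebra with Hilbert series $h=1+2q+2q^2+2q^3+q^4$. In characteristic $2$ it is the dihedral group algebra used in [LZZ]. Put $U=k[\alpha]/(\alpha^2)$, and let $M$ be the kernel of multiplication $H\otimes_UH\to H$.

The next lemma is a case of a construction of Dugas [Du]. We include the short proof.

**Lemma 4.2.** *The bimodule $M$ gives a graded stable self-equivalence of Morita type of $H$.*

*Proof.* As a $U$-bimodule,
$$H=U\oplus U\beta U\oplus U\beta\alpha\beta\cong U^2\oplus(U\otimes U).$$
In particular $M$ is projective on either side. Since $H$ and $U$ are symmetric, induction and restriction are adjoint on both sides.

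Tensoring the complex $H\otimes_UH\to H$ with its dual, in either order, gives a complex
$$H\otimes_UH\longrightarrow H\oplus(H\otimes_UH\otimes_UH)\longrightarrow H\otimes_UH.$$
Its middle cohomology is $M\otimes_HM^*$ or $M^*\otimes_HM$, according to the order. The triangle identities for the two adjunctions show that the first map is a split injection and the second a split surjection. The middle term is $H\oplus(H\otimes_UH)^2\oplus(H\otimes H)$. By the Krull–Schmidt theorem, both products are isomorphic to $H\oplus(H\otimes H)$. ∎

The Hilbert series of $M$ is $(q+q^2+q^3)h$. After a shift we therefore have $M_H\cong H(1)\oplus H\oplus H(-1)$. Put $\widetilde H=\operatorname{End}_{H^{\mathrm{op}}}(M)$, and let $f\in\widetilde H$ be the projection onto the middle summand. Then $f\widetilde Hf\cong H$.

Both $\widetilde Hf$ and $f\widetilde H$ have Hilbert series $(q^{-1}+1+q)h$. So they are free over the subalgebra $H$, on the left and on the right respectively, with generators in degrees $-1,0,1$. The projective bimodule $\widetilde H/H$ has Hilbert series
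$$\bigl((q^{-1}+1+q)^2-1\bigr)h=q^{-2}h^2.$$
It is thus free on one generator of degree $-2$.

*Proof of Theorem 1.6.* Take a line with vertices
$$c_0,\ d_1,\ c_1,\ d_2,\ \dots,\ d_r,\ c_r .$$
Place $H$ at each $d_i$. Place $k[w]/(w^2)$, with $\deg w=4$, at each $c_l$.

For each edge add two opposite arrows of degree $2$. Their two products are the socle generators $(\alpha\beta)^2$ and $w$ at the ends of the edge. All other products of a new arrow with a radical basis element are zero. This defines a symmetric algebra $R$ of socle degree $4$.

For $0\le j\le r$, apply Theorem 1.7 to the corner $H^j$ at $d_1,\dots,d_j$, using $M$ on each factor. Let $R_j$ be the basic algebra of the result, obtained by keeping the idempotent $f$ in each copy of $\widetilde H$. In particular $R_0=R$. Each $R_j$ is self-injective, and there is a graded stable equivalence of Morita type between $R$ and $R_j$.

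By (3.1), (3.2) and the calculation above, the graded Cartan matrix changes as follows for each $i\le j$:

- the entries $q^2$ between $d_i$ and its two neighbours become $q+q^2+q^3$;
- $q^2$ is added to each of the four entries indexed by $c_{i-1}$ and $c_i$.

So $R_j$ is non-negatively graded with semisimple degree zero part. Each indecomposable projective module has highest degree $4$, where it is isomorphic to its top. Hence $R_j$ is weakly symmetric of socle degree $4$.

Put $\Lambda_j=R_j^{(5)}$. This algebra is indecomposable, because $R_j$ is indecomposable and has a loop of degree $1$. By Theorem 1.5(3), all the algebras $\Lambda_j\otimes N_5$ are stably equivalent of Morita type.

It remains to distinguish the Cartan forms of the $R_j$. Use coordinates $x_i$ at $d_i$ and $y_l$ at $c_l$, and put $s_i=y_{i-1}+y_i$. The Cartan form of $R_j$ is
$$\Phi_j=2\sum_ly_l^2+\sum_{i\le j}(8x_i^2+6x_is_i+s_i^2)+\sum_{i>j}(8x_i^2+2x_is_i).$$
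Each bracket is at least $-s_i^2/8$, and $\sum s_i^2\le4\sum y_l^2$. So $\Phi_j\ge\frac32\sum y_l^2$. Also $\Phi_j=8\sum x_i^2$ when $y=0$. Thus $\Phi_j$ is positive definite, and an integer solution of $\Phi_j=2$ has one $y_l=\pm1$ and all other $y$-coordinates zero.

For such a solution every $s_i$ is $0$ or $\pm1$. Every bracket is then non-negative, so every bracket must vanish. A bracket with $i\le j$ equals $(2x_i+s_i)(4x_i+s_i)$, which is positive if $s_i=\pm1$. In all other cases the bracket vanishes exactly when $x_i=0$.

The solutions therefore correspond, up to sign, to the vertices $c_l$ adjacent to none of $d_1,\dots,d_j$. There are $2(r+1)$ solutions if $j=0$, and $2(r-j)$ if $j\ge1$. These numbers are distinct, so the forms $\Phi_j$ are pairwise non-congruent. By Lemma 4.1, no two of the algebras $\Lambda_j\otimes N_5$ are derived equivalent. ∎

**Remark 4.3.** By Theorem 1.2, the algebras $\Lambda_j$ are themselves pairwise not derived equivalent. They are stably equivalent of Morita type, being covers of the $R_j$. So they give positive instances of Rickard's question that no derived equivalence accounts for.
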